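# Identifiability of a hidden Markov model is ∀ℝ-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a rational hidden Markov model (HMM), is it, up to relabelling, the only HMM of its size with its output law? We prove that this problem and its local version are ∀ℝ-complete. Previous hardness results required side constraints on the competing models. Ours hold without constraints, for stationary ergodic binary HMMs of full rank in which at most three states share an emission distribution. With "three" replaced by "two", both problems are in P. Hardness follows from a universality theorem: the models equivalent to a given HMM can encode any bounded system of weak polynomial inequalities with a given rational solution. We also determine the complexity of masked, generic and family-wise identifiability. Together these results answer the three hardness questions left open by Zubia and Jansen.

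## 1. Introduction

### Definitions

An *HMM* M = (π, A, B) with n states consists of a probability row vector π, a stochastic n×n transition matrix A, and a stochastic emission matrix B with one column per letter. Let D_y be the diagonal matrix formed from column y of B. Put T_y = D_yA, and T_w = T_{w₁}⋯T_{w_ℓ} for a word w. The probability of w is πT_w**1**. The *law of state i* is the function w ↦ (T_w**1**)_i.

Two HMMs are *equivalent* if they give every word the same probability. The *fibre* 𝓕(M) is the set of all real n-state HMMs equivalent to M. It contains the *relabellings* ΠM = (πΠ⁻¹, ΠAΠ⁻¹, ΠB), where Π is a permutation matrix. We call M

- *identifiable* if 𝓕(M) contains only relabellings of M;
- *locally identifiable* if M is an isolated point of 𝓕(M);
- *identifiable up to bisimilarity* if every member of 𝓕(M) is bisimilar to M, in the state-based sense of [ZJ, §6.2].

A *class* is a maximal set of states with the same row of B. The *multiplicity* of M is the largest size of a class. We call M *nondegenerate* if A is invertible, the rows πT_w span ℝⁿ, and the columns T_w**1** span ℝⁿ.

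Following [ZJ], a *parameterization* is a polynomial map φ from a semialgebraic set Θ to n-state HMMs, with all data rational. A *mask* fixes some entries and leaves the others free, subject to stochasticity. A *simple* parameterization has entries that are constants, θ_i or 1−θ_i, and Θ consists of all θ in the unit cube that make them stochastic. Put

Bad = {θ ∈ Θ : some φ(θ′), θ′ ∈ Θ, is equivalent to φ(θ) and different from it}.

A given rational θ is *identifiable up to equality* if θ ∉ Bad. The parameterization is *family-wise identifiable* if Bad is empty, and *generically identifiable* if dim Bad < dim Θ.

The class ∃ℝ consists of the problems that reduce in polynomial time to the existential theory of the reals, and ∀ℝ consists of their complements. We write P^{∃ℝ}_∥ for polynomial time with nonadaptive ∃ℝ queries. Completeness is under polynomial-time many-one reductions.

### Previous results

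The identifiability problem goes back to Blackwell and Koopmans [BK] and Gilbert [Gi]. Nondegenerate HMMs of multiplicity one are identifiable, essentially by Petrie [Pe]. Weiss and Nadler [WN] characterize identifiability of parametric-output HMMs in which exactly one pair of states shares an emission distribution.

The best previous complexity bounds are due to Zubia and Jansen [ZJ]. Their main theorem is that identifiability up to equality is ∀ℝ-complete for simple parameterizations. For masks they prove coNP-hardness. Both lower bounds extend to identifiability up to relabelling or bisimilarity within the family, and both rely on prescribing entries of the competing model. They leave three hardness questions open:

- ∀ℝ-hardness for masks, which they call unexpected;
- hardness of local identifiability;
- hardness of generic identifiability.

Related work includes Shitov's universality theorem for nonnegative matrix factorizations [Sh], and Zhao's ∃ℝ-completeness theorem for realizing finite partial specifications by probabilistic automata [Zh].

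One earlier claim needs comment. Tune, Nguyen and Roughan [TNR] state that an ergodic HMM is identifiable exactly when the row-wise tensor product of B and A has rank n. This is quoted in [ZJ, Appendix I] as a polynomial-time test for the unconstrained problem. For identifiability as defined here and in [ZJ], the condition is not sufficient. It holds whenever A is invertible. Suppose also that A and π are positive and that states 1 and 2 have the same emission row. Let R_t be the identity matrix with its first row replaced by (1−t, t, 0, …, 0). For small t, the triples (πR_t⁻¹, R_tAR_t⁻¹, B) are pairwise distinct equivalent HMMs.

### New results

**Theorem 1 (main theorem).** Given only a rational HMM, deciding identifiability, local identifiability, or identifiability up to bisimilarity is ∀ℝ-complete. Hardness holds for HMMs that are simultaneously binary, nondegenerate, irreducible, aperiodic, stationary, and of multiplicity at most 3.

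The lower bounds come from the following structural theorem. Its input polynomials are sums of monomials with exponents in unary.

**Theorem 2 (universality).** Let f₁, …, f_s ∈ ℚ[x₁, …, x_k] satisfy f_i(0) ≥ 0, and let

Z = {x ∈ [−1,1]^k : f_i(x) ≥ 0 for all i}.

One can compute in polynomial time a rational HMM M, with all the properties listed in Theorem 1, for which the following holds. There are HMMs M(x), x ∈ Z, whose entries are rational functions of x, such that M(0) = M and (Π, x) ↦ ΠM(x) is a homeomorphism from S_n × Z onto 𝓕(M).

Multiplicity 3 is the exact threshold, unless P = ∃ℝ.

**Theorem 3.** A nondegenerate HMM of multiplicity at most 2, over any finite alphabet, is identifiable if and only if it is locally identifiable. For rational inputs this can be decided in polynomial time.

**Theorem 4 (parameterized families).**

(a) For masks, and for simple parameterizations, identifiability up to equality, family-wise identifiability and generic identifiability are each ∀ℝ-complete.

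(b) For arbitrary parameterizations, generic identifiability is P^{∃ℝ}_∥-complete.

All lower bounds hold over a binary alphabet.

| Problem | Bounds in [ZJ] | This paper |
|---|---|---|
| Unconstrained, up to relabelling | in ∀∃ℝ, no lower bound | ∀ℝ-complete |
| Unconstrained, up to bisimilarity | in ∀ℝ, no lower bound | ∀ℝ-complete |
| Local | in ∀ℝ, hardness open | ∀ℝ-complete |
| Masks, up to equality | in ∀ℝ, coNP-hard | ∀ℝ-complete |
| Family-wise | in ∀ℝ, no lower bound | ∀ℝ-complete |
| Generic, masks or simple | in ∃∀ℝ ∩ ∀∃ℝ, hardness open | ∀ℝ-complete |
| Generic, arbitrary | in ∃∀ℝ ∩ ∀∃ℝ, hardness open | P^{∃ℝ}_∥-complete |

### Results used

**(F1)** Deciding whether integer polynomials q_h of degree at most 2 have a common zero in [0,1]^k is ∃ℝ-complete. This follows by rescaling the problem ETR-INV of [AAM].

**(F2)** Equivalence of two HMMs is expressed, in terms of their entries, by an existential real formula computable in polynomial time ([ZJ, §4], building on [Tz, KW]). For a rational HMM, a basis of span{T_w**1**} consisting of vectors T_w**1** with |w| < n is computable in polynomial time [Tz].

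**(F3)** Identifiability up to equality, identifiability up to bisimilarity, local identifiability and family-wise identifiability are in ∀ℝ [ZJ, §§5.1, 6.2, 7.2, 7.4].

**(F4)** From an integer polynomial Q of degree at most 4 that is nonnegative on [0,1]^k, one can compute in polynomial time an integer L ≥ 1, in unary, such that the minimum of Q on the cube is 0 or at least 2^{−2^L} [JPT, Theorem 1].

**(F5)** Given an integer d and a set defined by an existential real formula, deciding whether the set has dimension at least d is in ∃ℝ ([Ko]; see also [ZJ, Appendix H]).

## 2. Fibres as systems of cones

Describing equivalent realizations by similarities and invariant cones is classical [Gi, He]; see also [Zh]. We prove the version we need, in which the cone splits over the classes.

For classes u and v, write A_{uv} and π_v for the corresponding blocks. Cones consist of row vectors. A cone is *simplicial* if it is generated by a basis of the ambient space. A *cone system* for M assigns to each class v a simplicial cone K_v ⊂ ℝ^v such that:

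- **(C1)** ξ**1** > 0 for every nonzero ξ ∈ K_v;
- **(C2)** K_uA_{uv} ⊆ K_v for all u and v;
- **(C3)** π_v ∈ K_v for all v.

The nonnegative orthants form a cone system O. Given a cone system K, let R be the block-diagonal matrix whose block v has as its rows the generators of K_v, normalized to sum to 1. Put M^R = (πR⁻¹, RAR⁻¹, B).

**Lemma 5.** Let M be nondegenerate.

(i) For each M′ ∈ 𝓕(M) there is a unique matrix R with T′_w**1** = RT_w**1** for all w. It is invertible, R**1** = **1**, and

π′ = πR⁻¹, A′ = RAR⁻¹, D′_y = RD_yR⁻¹.

(ii) Relabelling is a free action of S_n on 𝓕(M). The map K ↦ M^R induces a bijection from cone systems to orbits, sending O to the orbit of M.

*Proof.* (i) Choose words α₁, …, α_n and β₁, …, β_n such that the matrix Φ with rows πT_{α_i} and the matrix Ψ with columns T_{β_j}**1** are invertible. Define Φ′ and Ψ′ from M′ using the same words. Equivalence gives

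Φ′Ψ′ = ΦΨ, Φ′T′_yΨ′ = ΦT_yΨ, Φ′**1** = Φ**1**, π′Ψ′ = πΨ.

So Φ′ and Ψ′ are invertible. With R = Ψ′Ψ⁻¹ = (Φ′)⁻¹Φ we obtain T′_y = RT_yR⁻¹, R**1** = **1** and π′ = πR⁻¹. Hence T′_w**1** = RT_w**1**, and these equations determine R. Summing over y gives A′ = RAR⁻¹. Finally, D′_y = T′_y(A′)⁻¹ = RD_yR⁻¹.

(ii) Let K be a cone system. Conditions (C2) and (C3) say that RAR⁻¹ ≥ 0 and πR⁻¹ ≥ 0. Also R**1** = **1**, and R commutes with every D_y. Therefore M^R is an HMM equivalent to M, and R is its matrix in (i).

Conversely, let M′ ∈ 𝓕(M). The number of states with a given emission row is the dimension of the corresponding joint eigenspace of the D_y. By (i), we can therefore relabel M′ so that B′ = B. Then R commutes with every D_y, so it is block diagonal. The rows of its blocks generate a cone system, and M′ = M^R.

Relabelling M′ by Π replaces R by ΠR. So the action is free, and two models lie in the same orbit exactly when their matrices have the same set of rows. ∎

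## 3. Proof of Theorem 2

We store variables in cones of dimension 2 or 3, and use (C2) to impose inequalities between them.

### 3.1 A normal form

An *elementary inequality* has the form

m + g₁a + g₂b − h₁c − h₂d − νac ≥ 0.  (1)

Here a and b are distinct variables, and so are c and d. The coefficients m, g₁, g₂, h₁, h₂, ν are nonnegative rationals with g₁ ≥ ν and h₁ ≥ ν. A linear inequality is elementary if its constant term is nonnegative and it has at most two positive and at most two negative coefficients: pad it with zero coefficients.

**Lemma 6.** One can compute in polynomial time a system of elementary inequalities whose solution set Z′ ⊆ [−1,1]^r is the graph over Z of a polynomial map that vanishes at 0.

*Proof.* Let C_i be 1 plus the sum of the absolute values of the coefficients of f_i. Build a circuit with input gates x_j that computes each (f_i − f_i(0))/C_i at a gate γ_i. Use two kinds of gate:

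- linear gates γ = λα + μβ, with rational λ, μ and |λ| + |μ| ≤ 1;
- product gates γ = αβ, with α and β distinct gates.

Products give the monomials, after copying a gate when it is to be squared. Successive signed weighted averages and a final scaling give the polynomials. For each product gate γ = αβ, add the linear gate η = (β + γ)/2. Every gate vanishes at 0 and takes values in [−1,1] on the cube.

Introduce two variables γ and γ⁻ for each gate, and impose γ + γ⁻ = 0. Impose the equation of each linear gate, using α⁻ or β⁻ to make the coefficients on the right nonnegative. Each of these equations is a pair of elementary inequalities.

For each product gate, impose

α + 2η − β − α − αβ ≥ 0 and α + 2η⁻ − β⁻ − α − αβ⁻ ≥ 0.

These have the form (1), with (a,b,c,d) = (α,η,β,α) and (α,η⁻,β⁻,α). Given the linear equations, they say γ ≥ αβ and γ ≤ αβ. Finally, impose f_i(0) + C_iγ_i ≥ 0 for each i. ∎

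### 3.2 Cones that store variables

For a p×q matrix X, define

$$S(X)=\begin{pmatrix}I_p&X\\0&I_q\end{pmatrix},$$

and let K(X) be the cone generated by the rows of S(X). Call the first p coordinates *upper* and the other q *lower*. Since S(X)S(Y) = S(X+Y), we have

K(X) = {ξ : ξS(−X) ≥ 0}, and K(X) ⊆ K(Y) ⇔ X ≥ Y entrywise.

Let J be the all-ones p×q matrix.

**Lemma 7.** The simplicial cones K with K(J) ⊆ K ⊆ K(−J) are exactly the cones K(X) with all entries of X in [−1,1]. The cone determines X.

*Proof.* By the inclusion criterion, it suffices to show that such a K has the form K(X). Multiplying by S(J), we may instead assume K(2J) ⊆ K ⊆ K(0). In particular, the generators of K are nonnegative.

Each lower unit vector belongs to K. It is a nonnegative combination of nonnegative generators, so some generator is a positive multiple of it.

For each upper coordinate i, row i of S(2J) belongs to K. So some generator is positive at i and zero at all other upper coordinates.

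We have found p+q distinct generators, hence all of them. After scaling, they are the rows of some S(X). ∎

Let X be p×q and Y be p′×q′, both with entries in [−1,1]. Let N be a (p+q)×(p′+q′) matrix with blocks H, C, E, G as below. Then K(X)N ⊆ K(Y) exactly when the following matrix is nonnegative:

$$S(X)\begin{pmatrix}H&C\\E&G\end{pmatrix}S(-Y)=\begin{pmatrix}H+XE&\;C+XG-HY-XEY\\E&G-EY\end{pmatrix}.\tag{2}$$

We use two kinds of nonnegative matrix N.

**Comparison blocks.** Fix positions (i,j) of X and (k,l) of Y. Take E = 0. Let H have a single 1 at (i,k), and let G have a single 1 at (j,l), with zeros elsewhere. Let C have 0 at (i,l) and 1 elsewhere.

The (i,l) entry of the upper right block of (2) is X_{ij} − Y_{kl}. Every other entry of that block is 1 plus at most one term of absolute value at most 1. The other three blocks are nonnegative. Thus

K(X)N ⊆ K(Y) ⇔ X_{ij} ≥ Y_{kl}.  (3)

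**Inequality blocks.** Given (1), let X = (a, b) be 1×2 and let Y = (c, d)ᵀ be 2×1. Take

H = (h₁, h₂), C = m, E = diag(ν, 0), G = (g₁, g₂)ᵀ.

Both H + XE = (h₁ + νa, h₂) and G − EY = (g₁ − νc, g₂)ᵀ are nonnegative. The upper right block of (2) is the left side of (1). Thus

K(X)N ⊆ K(Y) ⇔ (1) holds.  (4)

### 3.3 The HMM

Take the system from Lemma 6. A class of *type* (p,q) has p upper and q lower states. Our HMM has the following classes:

- four singletons o₀, o₁, o₂, o₃;
- for each variable a, a class W_a of type (1,1), with label (a);
- for each inequality (1), a class U of type (1,2) with label (a, b), and a class V of type (2,1) with label (c, d)ᵀ.

For an assignment z to the variables, let X_v(z) be the label of a typed class v evaluated at z.

Define a nonnegative n×n matrix N by the following blocks. All unlisted blocks are zero.

1. The entries from o₀ to o₁, o₂ and o₃ equal 1.
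2. For each typed class v and each k ≤ |v|, the block from o_k to v is row k of S(J). The block from v to o_k is column k of S(J).
3. For each occurrence of a variable a in the label of a class U or V, put comparison blocks in both directions between that class and W_a. They compare this occurrence with the label entry of W_a.
4. For each inequality, put its inequality block from U to V.

No block is defined twice, because the variables within one label are distinct. The diagonal blocks and the column of o₀ are zero.

We now make the matrix stochastic. Let τ be the column vector equal to 3 on upper states and 1 on all other states. Put

ε = 1/(24‖Nτ‖_∞), ℓ = τ/4 − εNτ.

Then ℓ > 0. Moreover, let v be a typed class, let X have entries in [−1,1], and let ρ be a row of S(X). Then ρτ_v ≥ 1 and ‖ρ‖₁ ≤ 3, so

ρτ_v ≥ 1 and ρℓ_v ≥ 1/4 − 3/24 > 0.  (5)

Obtain Â from (3/4)I + εN by adding ℓ to the column of o₀. Then Âτ = τ. With Δ = diag(τ), the matrix

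A = Δ⁻¹ÂΔ

is therefore stochastic.

Every state has a transition to o₀, and o₀ reaches every state through o₁, o₂, o₃. So A is irreducible. It equals (3/4)I plus one quarter of a stochastic matrix, so it is aperiodic and invertible. Let π > 0 be its stationary distribution, which is rational and computable in polynomial time.

Number the classes 1, …, κ. Every state in class number j emits 1 with probability j/(κ+1), and emits 0 otherwise. This defines M = (π, A, B). Its emission classes are the classes listed above, so its multiplicity is at most 3.

### 3.4 M is nondegenerate

The span of the rows πT_w is invariant under T₁ and under A = T₀ + T₁. As it is finite-dimensional, it is also invariant under A⁻¹, hence under D₁ = T₁A⁻¹. The coordinate projection onto any class is a polynomial in D₁, so the span is invariant under these projections too.

Projecting π shows that the span contains the unit vector of each o_k. Multiply this vector by A and project onto a typed class v. For k = 1, …, |v| we get the rows of εS(J)Δ_v, which form a basis of ℝ^v. So the rows πT_w span ℝⁿ.

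The span of the columns T_w**1** is invariant under the same matrices, acting on the left. Projecting **1** gives the unit column of each o_k. Applying A and projecting onto v gives the columns of εΔ_v⁻¹S(J), again a basis.

### 3.5 The cone systems of M

First, (C3) follows from (C1) and (C2) for this M. Those two conditions make RAR⁻¹ stochastic, so it has a stationary distribution π′. Then π′R is a left fixed vector of A with sum 1. By irreducibility π = π′R, which is (C3).

Write the cones of a candidate system as K_vΔ_v. Conditions (C1) and (C2) become

ξτ_v > 0 for nonzero ξ ∈ K_v, and K_uÂ_{uv} ⊆ K_v.  (6)

Suppose (6) holds. Each singleton cone is [0,∞). For a typed class v, the blocks from the o_k give K(J) ⊆ K_v. The blocks to the o_k give K_vS(J) ≥ 0, that is, K_v ⊆ K(−J). By Lemma 7, K_v = K(X_v) for a unique X_v with entries in [−1,1].

Read an assignment z from the classes W_a. By (3), applied in both directions, X_v = X_v(z) for every typed class. By (4), z ∈ Z′.

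Conversely, let z ∈ Z′. Take K_v = K(X_v(z)) for typed classes and [0,∞) for singletons. Then (5) gives the positivity condition in (6) and the inclusions for the blocks into o₀. The diagonal blocks of Â are positive scalar matrices. The remaining inclusions follow from Lemma 7, (3) and (4).

So cone systems correspond bijectively to points of Z′, and hence to points of Z.

For x ∈ Z, let z ∈ Z′ be the corresponding point. Let S be block diagonal, with blocks S(X_v(z)) on typed classes and 1 on singletons. The normalized generators of the cone system are the rows of

R(x) = diag(Sτ)⁻¹SΔ.

Put M(x) = M^{R(x)}. Since Sτ ≥ **1** and det S = 1, its entries are rational functions without poles on Z. Also R(0) = I, so M(0) = M.

By Lemma 5, (Π, x) ↦ ΠM(x) is a bijection onto 𝓕(M). It is continuous with compact domain, so it is a homeomorphism. This proves Theorem 2. ∎

## 4. Proof of Theorem 1

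### Lower bounds

We use homogenization, as in the study of isolated zeros [Sc]. Given an instance (q_h) of (F1), let q̂_h(t,u) be the polynomial t²q_h(u/t). Define

Z_q = {(t,u,v) ∈ [0,1]^{2k+1} : u_j + v_j = t for all j, and q̂_h(t,u) = 0 for all h}.  (7)

The only point of Z_q with t = 0 is the origin. A point with t > 0 gives a solution u/t of the instance. Conversely, a solution x gives the segment {t(1, x, **1**−x) : 0 ≤ t ≤ 1} in Z_q.

Apply Theorem 2 to Z_q. If the instance has no solution, 𝓕(M) consists of the n! relabellings of M. Then M is identifiable and locally identifiable. If the instance has a solution, 𝓕(M) contains an arc starting at M, and M has neither property. Both problems are therefore ∀ℝ-hard.

On these instances, identifiability up to bisimilarity coincides with identifiability. Relabellings are always bisimilar. Conversely, suppose M′ ∈ 𝓕(M) is bisimilar to M. The two models give the same initial mass to each bisimulation class, and π > 0. So each state i of M is bisimilar to a state i′ of M′. Bisimilar states have the same law, so row i′ of the matrix R in Lemma 5(i) is the i-th unit vector. Hence R is a permutation matrix, and M′ is a relabelling of M.

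### Upper bounds

The local and bisimilarity versions are in ∀ℝ by (F3). It remains to show that non-identifiability of an arbitrary rational HMM is in ∃ℝ. Testing whether two HMMs are relabellings is as hard as graph isomorphism [ZJ, Appendix D]. We avoid this obstacle by treating the difficult inputs separately.

By (F2), compute a set W of words for which the T_w**1**, w ∈ W, form a basis of the span of all T_w**1**. Give state i the *signature* σ(i) = ((T_w**1**)_i)_{w∈W}. Two states of M have the same signature exactly when they have the same law.

**Case 1: distinct states i and j have the same signature.** We show that 𝓕(M) is infinite, so that M is not identifiable.

If π or a row of A gives positive mass to i, move any portion of that mass to j. Induction on |w| shows that every T_w**1** is unchanged, and so are all word probabilities. Otherwise i is never visited, and its row of A can be changed arbitrarily.

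**Case 2: all signatures are distinct.** Existentially quantify an HMM M′ equivalent to M, using (F2). Polynomially many auxiliary variables and equations define the signatures σ′ of its states, for the same words W. Then M′ is a relabelling of M exactly when both of the following hold:

- for each i there is an i′ with σ′(i′) = σ(i);
- whenever σ′(i′) = σ(i) and σ′(j′) = σ(j), we have π′_{i′} = π_i, A′_{i′j′} = A_{ij}, and B′_{i′y} = B_{iy} for all y.

Indeed, as σ is injective, the first condition determines a bijection between the state sets, and it is the only possible relabelling. The two conditions form a quantifier-free formula of polynomial size. Adding its negation gives an existential sentence that expresses non-identifiability. ∎

## 5. Proof of Theorem 3

Let M be nondegenerate, of multiplicity at most 2.

**Step 1: shrinking or enlarging.** Let K be a cone system. By (C2) and (C3), K_v contains the v-components of all vectors πT_w. These are nonnegative and span ℝ^v, so K_v ∩ O_v is full-dimensional. The sum K_v + O_v satisfies (C1), so it is pointed.

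In dimension at most 2, every full-dimensional pointed polyhedral cone is simplicial. Hence K ∩ O and K + O, taken class by class, are cone systems. If K ≠ O, one of them differs from O. By Lemma 5, M is non-identifiable exactly when some cone system other than O is contained in O or contains O.

**Step 2: a system of inequalities.** Let i′ denote the other state in the class of i, with i′ = i for a singleton. Simplicial subcones of the orthants correspond to vectors ε ≥ 0 such that ε_i = 0 on singletons and ε_iε_{i′} < 1. Their direct sum is

L(ε) = cone{e_i + ε_ie_{i′} : all i} = {ξ : ξ_{j′} ≥ ε_jξ_j for all j}.

For a nonnegative matrix C and a nonnegative row p, the conditions p ∈ L(ε) and L(ε)C ⊆ L(ε) read

p_{j′} − ε_jp_j ≥ 0 for all j,  (8)

C_{ij′} + ε_iC_{i′j′} − ε_j(C_{ij} + ε_iC_{i′j}) ≥ 0 for all i, j.  (9)

Let 𝒮(C,p) be the system consisting of (8), (9), ε ≥ 0, and ε_i = 0 on singletons.

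A cone system strictly inside O gives a nonzero solution of 𝒮(A,π). A cone system strictly containing O gives, on passing to dual cones, a nonzero solution of 𝒮(Aᵀ,**1**ᵀ).

Conversely, suppose ε is a nonzero solution of either system. After substituting tε, each left side of (8) and (9) is concave in t and nonnegative at t = 0 and t = 1. So tε is a solution for all t ∈ [0,1].

For small t > 0, the cone L(tε) in the first case, or its dual in the second, gives a cone system different from O. Indeed, its generators tend to the unit vectors as t → 0, so it is simplicial and satisfies (C1). Condition (C2) is (9). Condition (C3) is (8) in the first case, and holds in the second because the dual contains O. By Lemma 5, the resulting HMMs differ from M, and they converge to M.

Thus non-identifiability implies that one of the two systems has a nonzero solution, which implies local non-identifiability. Local non-identifiability makes the fibre infinite, so it implies non-identifiability. The three conditions are equivalent.

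**Step 3: the algorithm.** We must decide whether 𝒮(C,p) has arbitrarily small nonzero solutions. Inequalities with positive constant term can be ignored.

Call j *blocked* if it is a singleton or if p_{j′} = 0 < p_j. This forces ε_j = 0 and accounts for (8). An inequality (9) with C_{ij′} = 0 reads

ε_j(b + cε_i) ≤ aε_i, where a = C_{i′j′}, b = C_{ij}, c = C_{i′j}.

There are four cases.

- If a = 0 < b, it says ε_j = 0. Declare j blocked.
- If b = 0 < a, it holds for all small ε ≥ 0.
- If a = b = 0, it is vacuous unless c > 0. In that event the inequality for (i′, j) falls under the first case and blocks j, so this one is redundant.
- If a, b > 0, draw an arc i → j. The inequality holds if ε_j = 0. If ε_j > 0, it holds exactly when ε_i > 0 and a/ε_j ≥ b/ε_i + c.

For a state j₀, let P be the set of states with a directed path to j₀, including j₀ itself. We claim that arbitrarily small nonzero solutions exist exactly when, for some j₀, the set P contains no blocked state and the following linear program is feasible:

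λ_i ≥ 1 for i ∈ P, and aλ_j ≥ bλ_i + c for each arc i → j with j ∈ P.

Given a small nonzero solution, choose j₀ in its support. Then P lies in the support, and λ_i = 1/ε_i solves the program.

Conversely, if λ solves the program, so does tλ for every t ≥ 1, because c ≥ 0. Put ε_i = 1/(tλ_i) on P and ε_i = 0 elsewhere, and let t → ∞. This proves the claim.

At most 2n linear programs therefore decide identifiability. ∎

## 6. Proof of Theorem 4

### 6.1 Masks realize biaffine maps

**Lemma 8.** Let p ≥ 1, and let F = (F₁, …, F_s) be defined on [0,1]^p × [0,1]^q by

F_h(x,y) = c_{h0}(x) + Σ_{j=1}^q c_{hj}(x)y_j.

Assume that the c_{hj} are rational affine functions, and that c_{hj} ≥ 0 on the cube for j ≥ 1. One can compute in polynomial time a family of pairwise distinct binary HMMs M(x,y) such that M(x,y) and M(x′,y′) are equivalent exactly when F(x,y) = F(x′,y′). The family is simple, and it is also the family of a mask.

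*Proof.* Adding constants to the F_h, assume c_{h0} ≥ 0 as well. Write x_{i,1} = x_i and x_{i,0} = 1 − x_i. An affine function equals its minimum on the cube plus a nonnegative combination of the x_{i,α}. Since 1 = x_{1,0} + x_{1,1}, we can write

c_{hj}(x) = Σ_{i,α} w_{hiαj} x_{i,α}, with all w_{hiαj} ≥ 0.

Scale F so that Σ_{j=0}^q w_{hiαj} ≤ 1 for all h, i, α. The HMM runs as follows.

1. It starts in a uniformly chosen state a_i and moves to a_{i,α} with probability x_{i,α}. Both states emit 0.
2. It chooses h ∈ {1, …, s} uniformly and follows a chain of states, private to (i,α,h), that emits 0^h1.
3. It moves to a state b_j with probability w_{hiαj}, and otherwise to an absorbing state that emits 0.
4. State b_j emits 1 with probability y_j, where y₀ = 1, and then moves to the absorbing state.

The only nonconstant entries are the pairs (x_i, 1−x_i) and (y_j, 1−y_j). Each pair occurs once, in a row whose other entries are zero. So the family is simple and is given by a mask.

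The infinite output 0^{h+2}11000… has probability F_h/(ps), and 0^{h+2}1000… has probability 1/s − F_h/(ps). There are no other outputs. ∎

### 6.2 Hardness up to equality

Write the set (7) as Z_q = {x ∈ [0,1]^p : g_h(x) = 0 for all h}, where deg g_h ≤ 2 and g_h(0) = 0. Obtain g̃_h(x,y) by replacing each quadratic monomial x_ix_j with x_i(1−y_j). Let F have the components

x_j + y_j for all j, and g̃_h(x,y) + CΣ_j(x_j + y_j) for all h.

If C is at least the sum of the absolute values of all coefficients, Lemma 8 applies. The points with the same F-value as (0, **1**) are exactly (x, **1**−x) for x ∈ Z_q. So M(0, **1**) is identifiable up to equality exactly when the instance of (F1) has no solution.

### 6.3 Generic and family-wise hardness

We first pass to a single strict inequality. Results of this kind, and the squaring device below, appear in [SS]. We include a proof.

**Lemma 9.** From an instance of (F1), one can compute in polynomial time a rational polynomial f of degree at most 4, with |f| ≤ 1 on the unit cube, that is positive somewhere on the cube exactly when the instance has a solution.

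*Proof.* Let Q = Σ q_h², and take L from (F4). On [0,1]^{L+1}, put

ψ(t) = t_L² − Σ_{i=1}^L (3t_i − t_{i−1}²)².

The point with t₀ = 1 and t_i = t_{i−1}²/3 gives ψ > 0.

Suppose ψ(t) > 0. Then 3t_i − t_{i−1}² < t_L for all i. If t_i ≥ t_L, it follows that t_{i−1}² > 2t_i, and in particular t_{i−1} ≥ t_L. Downward induction gives t_i < t_{i−1}²/2 for all i. Hence t₁ < 1/2 and ψ(t) ≤ t_L² < 2^{−2^L}.

So ψ(t) − Q(x) is positive somewhere exactly when Q has a zero in the cube. Divide by the sum of the absolute values of the coefficients to obtain f. ∎

Denote the variables of f by y, and write 1 − f = Σ_m c_m m, where m ranges over all monomials in y of degree at most 4. For each m ≠ 1, fix a factorization m = m⁻y_{j(m)}.

We apply Lemma 8. The first group of variables has one variable u_m for each monomial m, and we write a = u₁. The second group consists of y and one more variable b. Let F have the components

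- y_j, for all j;
- u_m + (1 − u_{m⁻})y_{j(m)}, for all m ≠ 1;
- a + b;
- ab + Σ_m c_m u_m.

All coefficients of second-group variables are nonnegative on the cube, as the lemma requires.

Consider two points, unprimed and primed, and put δ = a′ − a. By induction on the degree of m, the first three kinds of components agree exactly when

y′ = y, u′_m = u_m + δ·m(y), b′ = b − δ.  (10)

Given (10), the last component agrees exactly when δ(b − a − δ + 1 − f(y)) = 0. So distinct points have the same F-value exactly when (10) holds with

δ = b − a + 1 − f(y) ≠ 0.  (11)

*Suppose f ≤ 0 on the cube.* Equations (10) and (11) give

f(y) = b + (1 − a′) = b′ + (1 − a).

All four summands are nonnegative, so b = b′ = 0. Then δ = 0, a contradiction. Thus Bad is empty, and the family is both family-wise and generically identifiable.

*Suppose f(y) > 0 for some y.* We may take y in the open cube. Put b = f(y)/2, a = 1 − f(y)/2, and u_m = 1/2 for m ≠ 1. This is an interior point at which b − a + 1 − f(y) = 0.

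By continuity, for every point in some neighbourhood of it, the partner defined by (10) with δ = b − a + 1 − f(y) lies in the cube. The points of this neighbourhood with δ ≠ 0 form a nonempty open subset of Bad. So the family is neither generically nor family-wise identifiable.

Both problems are therefore ∀ℝ-hard.

### 6.4 Upper bounds

Identifiability up to equality and family-wise identifiability are in ∀ℝ by (F3).

By (F2), Bad has an existential definition of polynomial size. For masks and simple parameterizations, Θ is a rational polytope, so linear programming computes d = dim Θ in polynomial time. Failure of generic identifiability is the statement dim Bad ≥ d, which is in ∃ℝ by (F5). This completes part (a).

For arbitrary Θ, use (F5) to query dim Θ ≥ d and dim Bad ≥ d for every d up to the number of parameters. This is the procedure of [ZJ, Appendix H]. The queries are nonadaptive, so the problem is in P^{∃ℝ}_∥.

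### 6.5 Hardness in part (b)

Consider an input to a P^{∃ℝ}_∥ algorithm. By (F1), we can compute in polynomial time queries of the form "does Q_i have a zero in [0,1]^{k_i}?", for 1 ≤ i ≤ m, and a Boolean circuit C. The input is accepted exactly when C(β) = 1, where β ∈ {0,1}^m is the vector of correct answers.

Put k = Σ k_i. Define Θ by the following coordinates and constraints:

- bits b₁, …, b_m;
- the gate values of C on b, including its output c;
- points x_i ∈ [0,1]^{k_i} with b_iQ_i(x_i) = 0;
- numbers t_{ij} with 0 ≤ t_{ij} ≤ b_i, for 1 ≤ i ≤ m and 1 ≤ j ≤ k+1;
- one further bit z.

Let Θ_b be the slice with a given b, and let |b| be the number of ones in b. The slice is nonempty exactly when b ≤ β coordinatewise. In that case

(k+1)|b| ≤ dim Θ_b ≤ (k+1)|b| + k.

So Θ_β has strictly larger dimension than every other slice.

Let φ give the two-state binary HMM with π = (1,0) and A = I, in which the two states emit 1 with probabilities c and (1−c)z respectively. Two members of this family are equivalent exactly when they have the same c. If c = 1, the HMM is determined. If c = 0, changing z gives a different equivalent HMM.

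Therefore Bad is the union of the slices with C(b) = 0, and dim Bad < dim Θ exactly when C(β) = 1. This completes the proof of Theorem 4. ∎
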